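\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BLO}{\mathrm{BLO}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bf\Large Necessary and Sufficient Conditions for Gaussian Estimates of Heat Kernels of Higher Order Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
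\maketitle

\begin{abstract}
Let $n>2m$, let $P(D)$ be a homogeneous elliptic operator of order $2m$ on $\rn$ with real constant coefficients, and let $V=P(D)\psi$ be a real distribution. This article studies when the heat kernel of $P(D)+V$ has a Gaussian upper bound for all times. If the Riesz potential of order $2m$ of $|\nabla^m\psi|^2$ is bounded, however large it is, then the bound holds if and only if $P(D)+V$ is subcritical and $\psi$ has bounded lower oscillation. For operators that are positive with weight in the sense of Maz'ya, we determine all real distributions $V$ such that $P(D)+\lambda V$ has the bound for every small real $\lambda$. Necessary and sufficient conditions are also obtained for all nonpositive potentials of $(-\Delta)^m$ and, for every $P(D)$, for all real potentials in the critical space $L^{n/(2m)}(\rn)$.

\smallskip
\noindent 2020 \emph{Mathematics Subject Classification}: 35K08, 35J10, 35J30.
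\end{abstract}

\tableofcontents

\section{Introduction}

Let $m,n\in\mathbb N$ and let
\[
P:=P(D):=(-1)^m\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}D^{\alpha+\beta}
\]
have real constant coefficients $a_{\alpha\beta}=a_{\beta\alpha}$ and a symbol $P(\xi)$ that is positive for $\xi\ne0$. Much of the $L^p$ theory of the Schr\"odinger operator $\cl:=P+V$ rests on the heat kernel estimate
\begin{equation}\label{G}
|p_t(x,y)|\le\frac{C}{t^{n/(2m)}}\exp\left\{wt-c\,\frac{|x-y|^{2m/(2m-1)}}{t^{1/(2m-1)}}\right\},\qquad t\in(0,\infty).
\end{equation}
The case $w=0$ is the important one, since only then does \eqref{G} control the semigroup uniformly in time.

For $m=1$ the semigroup preserves positivity, and the Feynman--Kac formula is available. For short-range potentials in dimension $n\ge3$, the large-time behavior is then governed by the subcriticality of $\cl$; see Simon \cite{Sim}, Semenov \cite{Sem}, Zhang \cite{Zh} and Takeda \cite{Tak}. Coulhon, Devyver and Sikora \cite{CDS} obtained an analogue on vector bundles for potentials that are small at infinity in a Kato norm.

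For $m\ge2$ both tools are lost. When $n<2m$ and $V\ge0$, the estimate with $w=0$ follows from the Sobolev embedding and exponential perturbation, as shown by Davies \cite{Dav} and Barbatis and Davies \cite{BD}. Deng, Ding and Yao \cite{DDY} treated potentials of Kato type in every dimension, but with $w>0$; see also Barbatis \cite{Bar}. Cao, Liu, Yang and Zhang \cite{CLYZ} then raised the following question.

\medskip
\noindent{\bf Question.} For which potentials $V$ does \eqref{G} hold with $w=0$?
\medskip

The answer proposed in \cite{CLYZ} is a sufficient condition: $|V|$ is to be small in a generalized Schechter class. In this article we give necessary and sufficient conditions. They involve no smallness, and they take the sign and the oscillation of $V$ into account. To our knowledge, no such criterion was known for $m\ge2$ and $n>2m$. We assume $n>2m$ throughout. When $n\le2m$, every nonzero $V\le0$ creates negative spectrum, so that no nontrivial condition on $|V|$ alone can be sufficient.

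For a real distribution $V$ and $u,v\in\Cc(\rn)$, put
\[
\fq(u,v):=\int_\rn vPu\,dy+\langle V,uv\rangle .
\]
We say that $\cl=P+V$ \emph{satisfies} (G) if $\fq$ is semibounded and closable in $L^2(\rn)$ and, for the self-adjoint operator $\cl$ defined by its closure, $e^{-t\cl}$ has a kernel satisfying \eqref{G} with $w=0$ for all $t>0$ and almost all $x,y$. We call $\cl$ \emph{subcritical} if, for some $\sigma>0$,
\begin{equation}\label{sub}
\operatorname{Re}\fq(u,\bar u)\ge\sigma\|\nabla^mu\|_2^2,\qquad u\in\Cc(\rn).
\end{equation}
We call $V$ \emph{form bounded} if, for some $B>0$,
\begin{equation}\label{fb}
|\langle V,uv\rangle|\le B\|\nabla^mu\|_2\|\nabla^mv\|_2,\qquad u,v\in\Cc(\rn).
\end{equation}
Every form bounded $V$ equals $P\psi$ for some $\psi\in\BMO\cap W^{m,2}_\loc$, which is unique up to a constant (Lemma \ref{lem-psi}). We call $\psi$ the \emph{Green potential} of $V$. Following Coifman and Rochberg \cite{CR}, we write $\psi\in\BLO$ if
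\[
\sup_{\mathcal B}\left[\frac1{|\mathcal B|}\int_{\mathcal B}\psi\,dy-\operatorname*{ess\,inf}_{\mathcal B}\psi\right]<\infty,
\]
where the supremum is over all balls. The main result is the following.

\begin{theorem}\label{thm1}
Let $V=P\psi$, where $\psi\in\BMO\cap W^{m,2}_\loc$ is real and
\begin{equation}\label{K}
K:=\sup_{x\in\rn}\int_\rn\frac{|\nabla^m\psi(y)|^2}{|x-y|^{n-2m}}\,dy<\infty .
\end{equation}
Then $\cl$ satisfies {\rm(G)} if and only if $\cl$ is subcritical and $\psi\in\BLO$.
\end{theorem}

The next theorem shows that \eqref{K} is dictated by the problem. Let $\Gamma$ be the fundamental solution of $P$ that is homogeneous of degree $2m-n$. Suppose that, for some $c>0$ and all real $u\in\Cc(\rn\setminus\{0\})$,
\begin{equation}\label{pos}
\int_\rn\Gamma\,u\,Pu\,dy\ge c\int_\rn|\nabla^mu|^2|y|^{2m-n}\,dy .
\end{equation}
This holds for the operators that Maz'ya \cite{Maz} calls \emph{positive with the weight} $\Gamma$. They include all second order operators, $\Delta^2$ for $n\in\{5,6,7\}$, and $(-\Delta)^m$ for $n\in\{2m+1,2m+2\}$.

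\begin{theorem}\label{thm2}
Let $P$ satisfy \eqref{pos} and let $V$ be an arbitrary real distribution. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $P+\lambda V$ satisfies {\rm(G)} for every real $\lambda$ in some neighborhood of $0$.
\item[\rm(ii)] $V=P\psi$ for a real $\psi\in L^\infty\cap W^{m,2}_\loc$ satisfying \eqref{K}.
\end{itemize}
Moreover, for every $P$, condition {\rm(ii)} implies {\rm(i)}, and it implies that $P+\lambda V$ satisfies {\rm(G)} exactly for those real $\lambda$ for which it is subcritical.
\end{theorem}

Beyond \eqref{K} the criterion is no longer linear in $V$, but it still suffices to test the semigroup on a single function. The strength of $V$ at the point $x$ and the time scale $t$ is measured by
\begin{equation}\label{eps}
\ve(x,t)^2:=t^{1-n/(2m)}\int_\rn|\nabla^m\psi(y)|^2e^{-|x-y|/t^{1/(2m)}}\,dy .
\end{equation}
Condition \eqref{K} says that $\int_0^\infty\ve(x,t)^2\,dt/t$ is bounded in $x$.

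\begin{theorem}\label{thm3}
Let $V$ be real and form bounded, let $\cl$ be subcritical, and assume that
\begin{equation}\label{tight}
\sup_{x\in\rn}\int_{\{t>0:\ \ve(x,t)>\eta\}}\frac{dt}t<\infty\qquad\text{for every }\eta>0 .
\end{equation}
Then $\cl$ satisfies {\rm(G)} if and only if
\begin{equation}\label{T1}
\sup_{t>0}\|e^{-t\cl}1\|_\infty<\infty .
\end{equation}
For any real $V\in L^{n/(2m)}(\rn)$, {\rm(G)} holds if and only if $\cl$ is subcritical and \eqref{T1} holds.
\end{theorem}

Theorem \ref{thm1} has two concrete consequences. Write $I_\alpha\mu(x):=\int_\rn|x-y|^{\alpha-n}\,d\mu(y)$.

\begin{corollary}\label{cor1}
\begin{itemize}
\item[\rm(i)] Let $V$ be a signed Radon measure such that $I_{2m}|V|$ is bounded. Then $\cl$ satisfies {\rm(G)} if and only if it is subcritical.
\item[\rm(ii)] Let $\Gamma>0$, as is the case for $P=(-\Delta)^m$, and let $V$ be any nonpositive Radon measure. Then $\cl$ satisfies {\rm(G)} if and only if it is subcritical and $I_{2m}|V|$ is bounded.
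\end{itemize}
\end{corollary}

A condition on $|V|$ cannot distinguish $V$ from $-|V|$. Hence, for $(-\Delta)^m$, Corollary \ref{cor1}(i) contains every valid sufficient condition that depends only on $|V|$.

\begin{corollary}\label{cor2}
Let $V$ be a real function in the Lorentz space $L^{n/(2m),2}(\rn)$. Then $\cl$ satisfies {\rm(G)} if and only if all of the following hold:
\begin{itemize}
\item[\rm(a)] $\fq(u,\bar u)\ge0$ for all $u\in\Cc(\rn)$;
\item[\rm(b)] $Pu+Vu=0$ has no nonzero solution in $\dot W^{m,2}(\rn)$;
\item[\rm(c)] $\displaystyle\inf_{x\in\rn}\ \inf_{0<r<R<\infty}\int_{r<|y|<R}\Gamma(y)V(x-y)\,dy>-\infty$.
\end{itemize}
In particular, {\rm(G)} holds for all nonnegative $V$ in this space if and only if $\Gamma\ge0$. If $\Gamma$ takes negative values, then {\rm(G)} fails for some bounded smooth $V\ge0$ in this space.
\end{corollary}

Fundamental solutions that change sign do occur; see \cite{MN} and \cite{Maz}. The Lorentz exponent $2$ is optimal for $(-\Delta)^m$ in every dimension $n>2m$ (Remark \ref{rem-sharp}). Whenever the criteria above are met, the consequences of (G) listed in \cite[Section 1]{CLYZ} become available for large potentials. Among them are the $p$-independence of the spectrum and maximal regularity.

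The proofs do not expand the semigroup in a series, which would diverge for large $V$. They follow the heat kernel through the time scales $t,\Lambda t,\Lambda^2t,\dots$ in three steps.
\begin{enumerate}
\item[(i)] At each scale, we split the solution into a multiple of the free kernel and a remainder with mean zero.
\item[(ii)] At a scale where $\ve$ is small, the remainder contracts, and the multiple changes by an explicit factor up to a quadratic error. At any other scale, subcriticality alone bounds the growth.
\item[(iii)] The sum and the difference of the squares of the two components serve as Lyapunov functions. The first gives sufficiency and the second gives necessity.
\end{enumerate}

Several ideas come from elsewhere. The exponential weights are those of Davies \cite{Dav}. Measuring a distributional potential by the square of an antiderivative goes back to Maz'ya and Verbitsky \cite{MV}. The splitting in (i) is familiar from self-similar asymptotics, as in Gallay and Wayne \cite{GW}. Step (ii) is modeled on the Hartman--Wintner theorem \cite{HW} and on the square-Dini theory of Maz'ya and McOwen \cite{MM}. Green function bounds in the setting of Corollary \ref{cor1}(ii) are covered by Frazier, Nazarov and Verbitsky \cite{FNV}, and our proof of necessity there uses the same Neumann series.

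We do not obtain a criterion for every individual potential, and the necessity of \eqref{K} is proved only under \eqref{pos}. For the related Dirichlet problem, Li \cite{Li} recently showed that obstacles at infinitely many scales can produce unbounded polyharmonic functions. Conditions \eqref{K} and \eqref{tight} exclude potentials that are strong at infinitely many scales.

Section \ref{s2} treats Green potentials and the necessity of subcriticality. Section \ref{s3} contains the perturbation estimates, and Section \ref{s4} proves the results stated above.

Finally, we fix some notation. We write $\|\cdot\|_p$ for the norm of $L^p(\rn)$, $\cm$ for the Hardy--Littlewood maximal operator, and $\langle y\rangle:=(1+|y|^2)^{1/2}$. The space $\dot W^{m,2}$ is the completion of $\Cc$ under $\|\nabla^mu\|_2$. The symbols $C$, $c$ and $\ls$ refer to positive constants that may depend on $P$ and on fixed bounds for $V$, but never on points or scales. We fix a real $\chi\in\Cc(B(0,2))$ with $\chi=1$ on $B(0,1)$.

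\section{Higher order Schr\"odinger operators with form bounded potentials}\label{s2}

\subsection{Preliminaries}

Put $\fp(u,v):=\sum a_{\alpha\beta}\int D^\alpha u\,D^\beta v\,dy$ whenever the integrals converge absolutely. By Plancherel's theorem, $\fp(u,\bar u)$ is comparable with $\|\nabla^mu\|_2^2$ on $\dot W^{m,2}$.

Let $k_t$ be the convolution kernel of $e^{-tP}$, and let $k_t^x:=k_t(\cdot-x)$. The function $k_t$ is real and even, its integral is $1$, and $\Gamma=\int_0^\infty k_t\,dt$. Shifting the contour in the Fourier integral gives, for all $j\ge0$ and $A>0$,
\begin{equation}\label{kt}
|\nabla^jk_t(y)|\le C_{j,A}\,t^{-(n+j)/(2m)}e^{-A|y|/t^{1/(2m)}} .
\end{equation}

For $u\in\Cc$ and $0\le j\le m$, one has the pointwise inequality $|\nabla^ju|\ls(\cm u)^{1-j/m}(\cm\nabla^mu)^{j/m}$; see \cite{MS}. With the Leibniz rule and Young's inequality, it yields
\begin{equation}\label{prod}
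|\nabla^m(uv)|\ls\cm u\,\cm(\nabla^mv)+\cm v\,\cm(\nabla^mu).
\end{equation}
We also use the standard facts that $|u|\ls I_m|\nabla^mu|$, that $\cm(I_mf)\ls I_mf$ for $f\ge0$, and that $I_mI_m=cI_{2m}$.

A Radon measure $\nu\ge0$ is a \emph{trace measure} if $\int(I_mf)^2\,d\nu\ls\|f\|_2^2$ for all $f\ge0$. Equivalently, $\int|u|^2\,d\nu\ls\|\nabla^mu\|_2^2$ for all $u\in\Cc$.

\begin{lemma}\label{lem-trace}
If $I_{2m}\nu$ is bounded, then $\nu$ is a trace measure. If $\psi\in W^{m,2}_\loc$ and $|\nabla^m\psi|^2dy$ is a trace measure, then $P\psi$ is form bounded.
\end{lemma}

\begin{proof}
By Schur's test, $g\mapsto I_{2m}(g\nu)$ is bounded on $L^2(\nu)$. Hence $g\mapsto I_m(g\nu)$ maps $L^2(\nu)$ to $L^2(\rn)$, and duality gives the first claim. The second follows from $\langle P\psi,uv\rangle=\fp(\psi,uv)$, from \eqref{prod}, from $\cm u\ls I_m|\nabla^mu|$, and from the $L^2$ boundedness of $\cm$.
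\end{proof}

\begin{proposition}\label{prop-nec}
Let $V$ be real and let $\cl$ satisfy {\rm(G)}.
\begin{itemize}
\item[\rm(i)] The operators $e^{-t\cl}$ are uniformly bounded on $L^1$ and on $L^2$, and $\fq(u,\bar u)\ge0$ on $\Cc$.
\item[\rm(ii)] If $V=P\psi$ and $|\nabla^m\psi|^2dy$ is a trace measure, or if $V$ is a nonpositive measure, then $V$ is form bounded and $\cl$ is subcritical.
\item[\rm(iii)] Let $V$ be form bounded, $\cl$ subcritical and $f\in\Cc$. Then the unique $u\in\dot W^{m,2}$ with $Pu+Vu=f$ satisfies $|u|\ls I_{2m}|f|$, with a constant independent of $f$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Young's inequality and the spectral theorem.

For (ii), let $u\in\Cc$ be real, let $\delta>0$, and put $f:=(\cl+\delta)^{1/2}u$. Then
\[
u=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-\delta t}e^{-t\cl}f\,dt,
\]
so (G) gives $|u|\ls I_m|f|$ almost everywhere, uniformly in $\delta$. Hence $\cm u\ls I_m|f|$ everywhere. Since $\|f\|_2^2=\fq(u,u)+\delta\|u\|_2^2$, letting $\delta\to0$ shows that, for every trace measure $\nu$,
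\begin{equation}\label{Mu}
\int(\cm u)^2\,d\nu\ls\fq(u,u).
\end{equation}
In the first case, $V$ is form bounded by Lemma \ref{lem-trace}. Moreover, \eqref{prod} and \eqref{Mu} give
\[
\|\nabla^mu\|_2^2\ls\fq(u,u)+|\langle V,u^2\rangle|\ls\fq(u,u)+\fq(u,u)^{1/2}\|\nabla^mu\|_2,
\]
which implies \eqref{sub}. In the second case, (i) shows that $\nu:=-V$ is a trace measure. Then $\fp(u,u)=\fq(u,u)+\int u^2\,d\nu\ls\fq(u,u)$ by \eqref{Mu}.

For (iii), existence and uniqueness follow from the Lax--Milgram lemma. By \eqref{sub}, the functions $(\cl+\delta)^{-1}f$ are bounded in $\dot W^{m,2}$, and they converge weakly to $u$ as $\delta\to0$. By (G), their absolute values are at most $CI_{2m}|f|$.
\end{proof}

\subsection{Green potentials}

\begin{lemma}\label{lem-psi}
Let $V$ satisfy \eqref{fb}. Then $V=P\psi$ for some $\psi\in\BMO\cap W^{m,2}_\loc$, which is unique up to a constant and can be taken real if $V$ is real. For all $x\in\rn$ and $r>0$,
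\begin{equation}\label{morrey}
\int_{B(x,r)}|\nabla^j\psi|^2\,dy\le CB^2r^{n-2j},\qquad 1\le j\le m .
\end{equation}
If $V$ is a Radon measure, then $|\nabla^m\psi|\ls I_m|V|$.
\end{lemma}

\begin{proof}
First let $V$ have compact support, and put $\psi:=\Gamma*V$. Fix $x$ and $r$, let $r_i:=2^ir$ and $\chi_i:=\chi((\cdot-x)/r_i)$, and write
\[
V=\chi_2V+\sum_{i\ge3}(\chi_i-\chi_{i-1})V .
\]
By \eqref{fb}, the norm of $\chi_2V$ in the dual of $\dot W^{m,2}$ is at most $CBr^{n/2-m}$. The same bound therefore holds for $\Gamma*(\chi_2V)$ in $\dot W^{m,2}$, and Hardy's inequality gives \eqref{morrey} for this part.

For $z\in B(x,r)$, $|\gamma|=j$ and $i\ge3$, apply \eqref{fb} to the functions $\chi_{i+1}$ and $(\chi_i-\chi_{i-1})D^\gamma\Gamma(z-\cdot)$. This gives
\[
\big|D^\gamma\Gamma*[(\chi_i-\chi_{i-1})V](z)\big|\ls Br_i^{-j}.
\]
These bounds are summable for $j\ge1$, so \eqref{morrey} holds.

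For general $V$, Hardy's inequality shows that $\chi(\cdot/R)V$ satisfies \eqref{fb} with constant $CB$. Normalize the corresponding potentials to have mean zero on $B(0,1)$, and take a weak limit in $W^{m,2}_\loc$ along a sequence $R\to\infty$. This preserves \eqref{morrey} and, for measures, the bound $|\nabla^m\psi|\ls I_m|V|$. The Poincar\'e inequality gives $\|\psi\|_{\BMO}\ls B$. Finally, a tempered solution of $Pu=0$ is a polynomial, and a polynomial in $\BMO$ is constant.
\end{proof}

Put $\psi_t:=k_t*\psi$. From \eqref{kt}, \eqref{morrey} and the usual estimates for means of $\BMO$ functions,
\begin{equation}\label{bmo}
\left|\psi_t(x)-\frac1{|B(x,t^{1/(2m)})|}\int_{B(x,t^{1/(2m)})}\psi\,dy\right|+t|\partial_t\psi_t(x)|+\sum_{j=1}^mt^{j/(2m)}|\nabla^j\psi_t(x)|+\ve(x,t)\ls B .
\end{equation}
Also,
\begin{equation}\label{psiV}
\psi_s(x)-\psi_t(x)=\int_s^t\langle V,k_\tau^x\rangle\,d\tau .
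\end{equation}

\begin{lemma}\label{lem-blo}
A real Green potential $\psi$ belongs to $\BLO$ if and only if $\psi_t(x)-\psi_s(x)$ is bounded above, uniformly in $x\in\rn$ and $0<s<t$.
\end{lemma}

\begin{proof}
By \eqref{bmo}, we may replace $\psi_s(x)$ and $\psi_t(x)$ by means over concentric balls. The mean over the smaller ball is at least the essential infimum over the larger one, which proves necessity. Conversely, let $s\to0$ at a Lebesgue point $y$. Then $\psi(y)$ is at least the mean of $\psi$ over $B(y,r)$ minus $C$, for every $r$. When $y\in B(x,r)$, this mean differs from the mean over $B(x,r)$ by at most $C\|\psi\|_{\BMO}$.
\end{proof}

\section{Perturbation estimates for semigroups}\label{s3}

In this section $V$ satisfies \eqref{fb} and \eqref{sub}. Unless stated otherwise it may be complex, which is needed for Theorem \ref{thm2}. Constants depend only on $P$, $B$ and $\sigma$.

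The form $\fq$ extends to a closed sectorial form on $W^{m,2}$ with vertex $0$. Thus $-\cl$ generates a bounded holomorphic semigroup, and \eqref{sub} gives
\begin{equation}\label{smooth}
\|\nabla^me^{-t\cl}f\|_2\ls t^{-1/2}\|f\|_2 .
\end{equation}

\subsection{Exponential perturbation estimates}

Let $\phi:=\langle L(\cdot-x)\rangle$ with $L>0$, so that $|\nabla^j\phi|\ls L^j$ for $1\le j\le m$. Consider the form $\fq_\phi(u,v):=\fq(e^{-\phi}u,e^\phi v)$. The weight cancels in the term containing $V$. Therefore
\[
|\fq_\phi(u,v)-\fq(u,v)|\ls\sum_{\substack{i,j\le m\\ i+j<2m}}L^{2m-i-j}\|\nabla^iu\|_2\|\nabla^jv\|_2 .
\]
By interpolation of derivatives, $\fq_\phi$ is bounded on $W^{m,2}$ and
\[
\operatorname{Re}\fq_\phi(u,\bar u)\ge\frac\sigma2\|\nabla^mu\|_2^2-CL^{2m}\|u\|_2^2 .
\]
Solve the parabolic problem for $\fq_\phi$ by Lions' theorem, and multiply the solution by $e^{-\phi}$. The result solves the problem for $\fq$. By uniqueness and the energy inequality,
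\begin{equation}\label{dav}
\|e^\phi e^{-t\cl}f\|_2\le e^{CL^{2m}t}\|e^\phi f\|_2 .
\end{equation}
In the same way, with $\omega(y):=e^{\langle y\rangle}$, the solution of $\partial_\tau z+\cl z=g$ on an interval $[1,\Lambda]$ satisfies
\begin{equation}\label{energy}
\sup_{1\le\tau\le\Lambda}\|\omega z(\tau)\|_2+\|\omega z\|_{L^2(1,\Lambda;W^{m,2})}\le C_\Lambda\left(\|\omega z(1)\|_2+\|\omega g\|_{L^2(1,\Lambda;W^{-m,2})}\right).
\end{equation}

Define the scale invariant norm
\[
[f]_{x,t}:=t^{n/(4m)}\big\|e^{\langle(\cdot-x)/t^{1/(2m)}\rangle}f\big\|_2 .
\]
Then $\|f\|_1\ls[f]_{x,t}$, and $[k_t^x]_{x,t}$ is a finite constant. By \eqref{dav},
\begin{equation}\label{crude}
[e^{-(t'-t)\cl}f]_{x,t'}\le C_\Lambda[f]_{x,t}\qquad\text{for }t\le t'\le\Lambda t .
\end{equation}
For real $V$, \eqref{dav} also defines $e^{-t\cl}1\in L^2_\loc$ by duality: $\int f\,e^{-t\cl}1:=\int e^{-t\cl}f$ whenever $[f]_{x,s}<\infty$ for some $x$ and $s$.

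\begin{proposition}\label{prop-G}
Let $V$ be real. If $[e^{-(t-s)\cl}k_s^x]_{x,t}\le A$ for all $x\in\rn$ and $0<s\le t$, then $\cl$ satisfies {\rm(G)}.
\end{proposition}

\begin{proof}
Let $0<s\le\tau\le t/2$ and $u^x:=e^{-(\tau-s)\cl}k_s^x$. The operator $e^{-sP}e^{-(t-2s)\cl}e^{-sP}$ has the kernel
\[
\int_\rn\big(e^{-(t-2\tau)\cl}u^x\big)\,u^y\,dz .
\]
Take $L:=\tau^{-1/(2m)}$ and $\phi:=\langle L(\cdot-x)\rangle$. Since $e^{-\phi(z)}\le e^{-L|x-y|}e^{L|z-y|}$, the Cauchy--Schwarz inequality and \eqref{dav} bound this kernel by
\begin{equation}\label{tau}
A^2\tau^{-n/(2m)}\exp\left\{Ct/\tau-|x-y|\tau^{-1/(2m)}\right\}.
\end{equation}
As $s\to0$, the operators converge strongly to $e^{-t\cl}$. So $e^{-t\cl}$ is bounded from $L^1$ to $L^\infty$, and its kernel is bounded by \eqref{tau} almost everywhere. This holds simultaneously for all rational $\tau\le t/2$, and hence for all $\tau\le t/2$.

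Put $d:=|x-y|t^{-1/(2m)}$, $\kappa:=\max\{2,(d/(2C))^{1/(2m-1)}\}$ and $\tau:=t\kappa^{-2m}$. Then \eqref{tau} equals $A^2t^{-n/(2m)}\kappa^n\exp\{C\kappa^{2m}-d\kappa\}$, which gives \eqref{G} with $w=0$.
\end{proof}

\subsection{Estimates from one scale to the next}

For a function $f$ with $[f]_{x,t}<\infty$, define its \emph{mass} and its \emph{excess} at $(x,t)$ by
\[
M:=\int_\rn f\,dy,\qquad E:=[f-Mk_t^x]_{x,t}.
\]
Note that $[f]_{x,t}^2$ is comparable with $|M|^2+E^2$. Given $\Lambda>1$, let $M'$ and $E'$ be the mass and the excess of $e^{-(\Lambda-1)t\cl}f$ at $(x,\Lambda t)$. Abbreviate
\[
\ve:=\ve(x,t),\qquad v:=\psi_t(x)-\psi_{\Lambda t}(x).
\]

\begin{lemma}\label{lem-step}
There exist $\Lambda\ge2^{2m}$, depending only on $P$, and $\ve_0\in(0,1)$ such that, whenever $\ve\le\ve_0$,
\begin{equation}\label{step}
|v|\le C\ve,\qquad|M'-e^{-v}M|\le C\ve(E+\ve|M|),\qquad E'\le\tfrac14E+C\ve|M| .
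\end{equation}
\end{lemma}

\begin{proof}
All quantities, including $B$ and $\sigma$, are invariant under translations and parabolic dilations. So we may assume $x=0$ and $t=1$. Constants in this proof may depend on $\Lambda$, except for $C_0$ below.

By the Cauchy--Schwarz inequality,
\begin{equation}\label{weak}
|\langle V,\varphi\rangle|=|\fp(\psi,\varphi)|\ls\ve\|\omega\varphi\|_{W^{m,2}} .
\end{equation}
For $1\le\tau\le\Lambda$, the function $\omega^2k_\tau$ and its derivatives are bounded, by \eqref{kt}. Hence $\|\omega Vk_\tau\|_{W^{-m,2}}\ls\ve$. Also $|v|\ls\ve$, by \eqref{psiV} and \eqref{weak}.

\emph{The mass.} Let $u(\tau):=e^{-(\tau-1)\cl}f$ and $z(\tau):=u(\tau)-Mk_\tau$. Then $\partial_\tau z+\cl z=-MVk_\tau$, so \eqref{energy} gives
\begin{equation}\label{z}
\sup_\tau\|\omega z(\tau)\|_2+\|\omega z\|_{L^2(1,\Lambda;W^{m,2})}\ls E+\ve|M| .
\end{equation}
Test the equation for $u$ with $\chi(y/R)e^{-iy\cdot\xi}$ and let $R\to\infty$. With $\widehat u(\xi):=\int ue^{-iy\cdot\xi}\,dy$, we obtain
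\begin{equation}\label{four}
\partial_\tau\widehat u(\xi)+P(\xi)\widehat u(\xi)=-\langle V,ue^{-iy\cdot\xi}\rangle .
\end{equation}
At $\xi=0$, this and \eqref{psiV} give
\[
M'=(1-v)M-\int_1^\Lambda\langle V,z(\tau)\rangle\,d\tau .
\]
The second inequality in \eqref{step} now follows from \eqref{weak}, \eqref{z} and $|e^{-v}-1+v|\ls\ve^2$.

\emph{The excess.} Since $E'$ is a seminorm in $f$, it suffices to treat $f=k_1$, and $f$ with $M=0$ and $E=1$. In the first case, \eqref{z} gives $E'\ls\|\omega z(\Lambda)\|_2+|M'-1|\ls\ve$.

In the second case, write $u(\Lambda)=e^{-(\Lambda-1)P}f+b$. Since $f$ has mean zero,
\[
e^{-(\Lambda-1)P}f=\int_\rn\big(k_{\Lambda-1}^y-k_{\Lambda-1}\big)f(y)\,dy .
\]
By \eqref{kt} and the mean value theorem, $[k_{\Lambda-1}^y-k_{\Lambda-1}]_{0,\Lambda}$ is at most a constant times $\Lambda^{-1/(2m)}|y|e^{|y|/2}$, uniformly for $\Lambda\ge2^{2m}$. Hence
\[
[e^{-(\Lambda-1)P}f]_{0,\Lambda}\le C_0\Lambda^{-1/(2m)},
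\]
where $C_0$ depends only on $P$. Fix $\Lambda$ so that the right-hand side is at most $1/8$.

By \eqref{dav} and \eqref{smooth}, applied to both $\cl$ and $P$, we have $\|\omega b\|_2+\|\nabla^mb\|_2\ls1$. By \eqref{four}, \eqref{weak} and \eqref{z}, we have $|\widehat b(\xi)|\ls\ve\langle\xi\rangle^m$. Splitting the Fourier integral at $|\xi|=R\ge1$ gives
\[
\|b\|_2\ls\ve R^{m+n/2}+R^{-m},
\]
and so $\|b\|_2\ls\ve^{2m/(4m+n)}$. Since $\Lambda^{1/(2m)}\ge2$,
\[
[b]_{0,\Lambda}\ls\|\omega^{1/2}b\|_2\le\|b\|_2^{1/2}\|\omega b\|_2^{1/2}\ls\ve^{m/(4m+n)} .
\]
As $|M'|\ls\ve$, we conclude that $E'\le\frac18+C\ve^{m/(4m+n)}$. This is at most $\frac14$ if $\ve_0$ is small.
\end{proof}

From now on, $\Lambda$ is the number fixed in Lemma \ref{lem-step}.

\begin{lemma}\label{lem-lyap}
Let $V$ and $f$ be real. After $\ve_0$ is decreased if necessary,
\begin{align}
M'^2+E'^2&\le e^{-2v+C\ve^2}(M^2+E^2)&&\text{for all }x\text{ and }t,\label{up}\\
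M'^2-E'^2&\ge e^{-2v-C\ve^2}(M^2-E^2)&&\text{whenever }\ve\le\ve_0 .\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $\ve\le\ve_0$. From \eqref{step} and Young's inequality, for small $\ve_0$,
\[
|M'^2-e^{-2v}M^2|+E'^2\le\tfrac14E^2+C\ve^2M^2 .
\]
Hence, with a larger $C$,
\[
M'^2+E'^2\le e^{-2v+C\ve^2}M^2+\tfrac14E^2,\qquad M'^2-E'^2\ge e^{-2v-C\ve^2}M^2-\tfrac14E^2 .
\]
Both exponentials exceed $1/4$ if $\ve_0$ is small, and both claims follow.

If $\ve>\ve_0$, then $M'^2+E'^2\ls M^2+E^2$ by \eqref{crude}, and $|v|\ls1$ by \eqref{bmo}. So \eqref{up} holds once $C$ is enlarged.
\end{proof}

\section{Estimates for heat kernels}\label{s4}

Given $x\in\rn$ and $s>0$, put, for $j\ge0$,
\[
t_j:=\Lambda^js,\qquad\ve_j:=\ve(x,t_j),\qquad v_j:=\psi_{t_j}(x)-\psi_{t_{j+1}}(x).
\]
Call the index $j$ \emph{weak} if $\ve_j\le\ve_0$, and \emph{strong} otherwise. A \emph{run} is a set $\{i_0,\dots,i_1-1\}$ of consecutive weak indices. If there are at most $N$ strong indices, then the weak indices in $\{0,\dots,J-1\}$ form at most $N+1$ runs.

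\subsection{Gaussian estimates}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem-trace}, $|\nabla^m\psi|^2dy$ is a trace measure and $V$ is form bounded, with Green potential $\psi$. By Proposition \ref{prop-nec}(ii), (G) implies subcriticality. So we may assume that $\cl$ is subcritical.

For $d>0$, one has $\sum_jt_j^{1-n/(2m)}e^{-d/t_j^{1/(2m)}}\ls d^{2m-n}$. Therefore
\begin{equation}\label{sum}
\sum_{j\ge0}\ve_j^2\ls K,
\end{equation}
and the number of strong indices is bounded independently of $x$ and $s$. For $t\ge s$, choose $J$ with $t_J\le t<t_{J+1}$.

Suppose that $\psi\in\BLO$. The function $k_s^x$ has mass $1$ and excess $0$ at $(x,s)$. Apply \eqref{up} $J$ times and then \eqref{crude}. By \eqref{sum},
\[
[e^{-(t-s)\cl}k_s^x]_{x,t}\ls\exp\{\psi_{t_J}(x)-\psi_s(x)+CK\}.
\]
The right-hand side is bounded by Lemma \ref{lem-blo}, and Proposition \ref{prop-G} gives (G).

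Conversely, suppose that (G) holds, and let $\{i_0,\dots,i_1-1\}$ be a run. Apply \eqref{low} along the run, starting from $k^x_{t_{i_0}}$. This gives
\[
\left|\int_\rn e^{-(t_{i_1}-t_{i_0})\cl}k^x_{t_{i_0}}\,dy\right|\ge\exp\Big\{-\sum_{j=i_0}^{i_1-1}v_j-CK\Big\}.
\]
The left-hand side is bounded by Proposition \ref{prop-nec}(i). So the sum of the $v_j$ over any run is at least $-C$. By \eqref{bmo}, each $v_j$ is bounded, and so is $\psi_{t_J}(x)-\psi_t(x)$. Since the numbers of runs and of strong indices are bounded, $\psi_s(x)-\psi_t(x)\ge-C$. Lemma \ref{lem-blo} now gives $\psi\in\BLO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Clearly (G) implies \eqref{T1}. Assume \eqref{T1}. If $j$ is strong, then $\ve(x,t)\ge c\ve_0$ for all $t\in[t_j,t_{j+1}]$. So \eqref{tight} bounds the number of strong indices, uniformly in $x$ and $s$.

Write $U_{j,i}:=e^{-(t_j-t_i)\cl}$, $g_i:=k^x_{t_i}$ and $[\,\cdot\,]_i:=[\,\cdot\,]_{x,t_i}$. By \eqref{crude} and Proposition \ref{prop-G}, it suffices to prove that, for every run $\{i_0,\dots,i_1-1\}$,
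\begin{equation}\label{run}
[U_{i_1,i_0}f]_{i_1}\ls[f]_{i_0}.
\end{equation}
Let $i_0\le i\le i_1$. By \eqref{low}, the excess of $U_{i_1,i}g_i$ is at most the absolute value of its mass. That mass equals $\int g_i\,e^{-(t_{i_1}-t_i)\cl}1$, which is bounded by \eqref{T1}. Thus $[U_{i_1,i}g_i]_{i_1}\ls1$.

Now define numbers $c_i$ and functions $z_i$ with mean zero by
\[
f=c_{i_0}g_{i_0}+z_{i_0},\qquad U_{i+1,i}z_i=c_{i+1}g_{i+1}+z_{i+1}.
\]
By \eqref{step}, $[z_{i+1}]_{i+1}\le\frac14[z_i]_i$ and $|c_{i+1}|\ls[z_i]_i$. Hence $\sum_i|c_i|+[z_{i_1}]_{i_1}\ls[f]_{i_0}$. Since
\[
U_{i_1,i_0}f=\sum_{i=i_0}^{i_1}c_iU_{i_1,i}g_i+z_{i_1},
\]
we obtain \eqref{run}.

Finally, let $V\in L^p$ with $p:=n/(2m)$. Then $V$ is form bounded by the Sobolev inequality. By Lemma \ref{lem-psi} and the Hardy--Littlewood--Sobolev inequality, $\nu:=|\nabla^m\psi|^2$ lies in $L^p$, and hence $\nu\,dy$ is a trace measure. So subcriticality is necessary for (G), by Proposition \ref{prop-nec}(ii). With $r:=t^{1/(2m)}$ and a small $\delta>0$, H\"older's inequality gives
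\[
\ve(x,t)^{2p}\ls\int_\rn\nu(y)^p\left(\frac{|x-y|}r\right)^\delta e^{-|x-y|/r}\,dy .
\]
Thus $\int_0^\infty\ve(x,t)^{2p}\,dt/t\ls\|\nu\|_p^p$, which implies \eqref{tight}.
\end{proof}

\subsection{Necessity of the square condition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume (ii). Then $\lambda\psi\in\BLO$ for every real $\lambda$. Since $V$ is form bounded, $P+\lambda V$ is subcritical for small $\lambda$. So (i) and the last assertion follow from Theorem \ref{thm1}.

Assume (i). By Proposition \ref{prop-nec}(i), the forms of $P\pm\lambda V$ are nonnegative for some $\lambda>0$. By polarization, $V$ is form bounded. Let $\psi$ be its Green potential. Fix $x$, $s$ and $J\ge1$, and put $t:=t_J$ and
\[
a:=\psi_s(x)-\psi_t(x),\qquad\mathcal D:=\int_{2s^{1/(2m)}<|y-x|<t^{1/(2m)}}\frac{|\nabla^m\psi(y)|^2}{|x-y|^{n-2m}}\,dy .
\]
We shall prove that
\begin{equation}\label{goal}
|a|+\mathcal D\le C,\qquad\text{with $C$ independent of $x$, $s$ and $J$.}
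\end{equation}
This gives \eqref{K}. By \eqref{bmo} and Lemma \ref{lem-blo}, it also gives $\pm\psi\in\BLO$, and hence $\psi\in L^\infty$.

By translation and dilation, which preserve $B$ and the constants in (G), we may assume $x=0$ and $t=1$. We normalize $\psi$ by $\psi_1(0)=0$, so that $a=\psi_s(0)$. Put $r:=s^{1/(2m)}\le1/2$ and $S:=\sum_{j<J}\ve_j^2$. In \eqref{eps}, the regions $|y|\le2r$ and $|y|\ge1$ contribute $O(1)$ to $S$, by \eqref{morrey}. Hence $S\ls1+\mathcal D$.

\emph{Step 1: expansion of the logarithm of the mass.} Choose $\lambda_0\in(0,1)$ so small that, for complex $|\lambda|\le\lambda_0$, the potential $\lambda V$ satisfies \eqref{sub} with a fixed $\sigma$ and has only weak indices. Let $M_j(\lambda)$ and $E_j(\lambda)$ be the mass and the excess at $(0,t_j)$ of
\[
u_\lambda(\tau):=e^{-(\tau-s)(P+\lambda V)}k_s\qquad\text{at }\tau=t_j .
\]
The forms $\fq_\phi$ are affine in $\lambda$. So $u_\lambda$ is holomorphic in $\lambda$ with values in the weighted energy space, and each $M_j$ is holomorphic.

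Put $\theta_j:=E_j/|M_j|$, so that $\theta_0=0$. If $\lambda_0$ is small, then \eqref{step} and induction give $\theta_j\le1$, $|M_{j+1}/M_j-1|\le\frac12$, and
\[
\theta_{j+1}\le\tfrac12\theta_j+C|\lambda|\ve_j,\qquad\Big|\log\frac{M_{j+1}}{M_j}+\lambda v_j\Big|\ls|\lambda|\ve_j(\theta_j+|\lambda|\ve_j).
\]
The first inequality yields $\sum_{j<J}\theta_j^2\ls|\lambda|^2S$. Summing the second then gives $|\log M_J(\lambda)+\lambda a|\ls|\lambda|^2S$. By Cauchy's estimates, for $|\lambda|\le\lambda_0/2$,
\begin{equation}\label{logM}
\log M_J(\lambda)=-\lambda a+\lambda^2\big(Q-\tfrac12a^2\big)+O(|\lambda|^3S),
\end{equation}
where $Q$ is the coefficient of $\lambda^2$ in the Taylor series of $M_J$.

\emph{Step 2: the coefficient $Q$.} We have $u_\lambda=k_\tau+\lambda u^{(1)}+O(\lambda^2)$, where
\[
\partial_\tau u^{(1)}+Pu^{(1)}=-Vk_\tau,\qquad u^{(1)}(s)=0 .
\]
By \eqref{four} at $\xi=0$, $Q=-\int_s^1\langle V,u^{(1)}\rangle\,d\tau$. The function $\Phi(\tau):=\psi-\psi_{1-\tau}$ satisfies $-\partial_\tau\Phi+P\Phi=V$ and $\Phi(1)=0$. By \eqref{morrey}, it is bounded in $W^{m,2}$ with any exponentially decaying weight, so it can be used as a test function in the equation for $u^{(1)}$. With $G:=\int_s^1k_\tau\,d\tau$, this gives
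\[
Q=\int_s^1\langle V,k_\tau\Phi(\tau)\rangle\,d\tau=\fp(\psi,G\psi)-\int_s^1\fp(\psi,k_\tau\psi_{1-\tau})\,d\tau .
\]
We estimate the last integrand with \eqref{kt}, \eqref{morrey} and \eqref{bmo}.
\begin{itemize}
\item For $\tau\le1/2$, we have $|\psi_{1-\tau}(y)|\ls|y|+\tau$ and $|\nabla^j\psi_{1-\tau}|\ls1$ for $1\le j\le m$. The integrand is therefore $O(\tau^{1/(2m)-1})$.
\item For $\tau\ge1/2$, we have $|\nabla^j\psi_{1-\tau}(y)|\ls(1-\tau)^{-1/2}\langle y\rangle$ for $0\le j\le m$. The integrand is therefore $O((1-\tau)^{-1/2})$.
\end{itemize}
Consequently,
\begin{equation}\label{Q1}
Q=\fp(\psi,G\psi)+O(1).
\end{equation}

\emph{Step 3: truncation.} Put
\[
\Psi(y):=a\chi(y/r)+[\chi(y)-\chi(y/r)]\psi(y).
\]
Then $\Psi=a$ for $|y|\le r$, $\Psi=\psi$ for $2r\le|y|\le1$, and $\Psi=0$ for $|y|\ge2$. In particular, $\fp(\Psi,\Gamma\Psi)$ is an integral over $r\le|y|\le2$. We claim that
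\begin{equation}\label{Q2}
\fp(\psi,G\psi)=\fp(\Psi,\Gamma\Psi)+O(1+|a|).
\end{equation}

By \eqref{bmo} and the Poincar\'e inequality, the $L^2$ mean of $\psi$ over $B(0,2\varrho)$ is at most a constant times
\[
A(\varrho):=1+\min\{|a|+|\log(\varrho/r)|,\ |\log\varrho|\}.
\]
Suppose that $|\nabla^j\Theta|\le\beta\varrho^{2m-n-j}$ for $0\le j\le m$ on a subset of $B(0,2\varrho)$. Then, by \eqref{morrey}, this subset contributes $O(\beta A(\varrho))$ to $\fp(\psi,\Theta\psi)$. By \eqref{kt}, we may take:
\begin{itemize}
\item $\Theta=G$, $\varrho=r$ and $\beta=C$ on $\{|y|\le2r\}$;
\item $\Theta=G-\Gamma$ and $\beta=C(e^{-\varrho/r}+\varrho^{n-2m})$ on $\{\varrho\le|y|\le2\varrho\}\cap\{2r\le|y|\le1\}$;
\item $\Theta=G$ and $\beta=C\varrho^ne^{-\varrho}$ on $\{\varrho\le|y|\le2\varrho\}$, for $\varrho\ge1$.
\end{itemize}
Summed over dyadic $\varrho$, these contributions are $O(1+|a|)$.

It remains to bound the parts of $\fp(\Psi,\Gamma\Psi)$ over the two transition annuli. On $\{r\le|y|\le2r\}$ we have $\Psi=a+[1-\chi(y/r)](\psi-a)$, and $\psi-a$ has bounded $L^2$ mean there. This part is therefore $O(1+|a|)$. On $\{1\le|y|\le2\}$ we have $\Psi=\chi\psi$, and this part is $O(1)$. This proves \eqref{Q2}.

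\emph{Step 4: positivity.} Let $\zeta$ be smooth and real on $\mathbb R$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\zeta_N(y):=\zeta(N^{-1}\log(r/|y|))$ for $N\ge1$. By approximation, \eqref{pos} applies to $\zeta_N\Psi$, which has compact support in $\rn\setminus\{0\}$. It gives
\[
\fp(\Psi,\Gamma\Psi)+a^2\int_\rn\Gamma\,\zeta_NP\zeta_N\,dy\ge c\,\mathcal D .
\]
By the Leibniz rule, $\zeta_NP\zeta_N-\frac12P(\zeta_N^2)$ is $O(N^{-2}|y|^{-2m})$, and it vanishes outside $\{re^{-N}\le|y|\le r\}$. Moreover, $\int\Gamma P(\zeta_N^2)\,dy=-1$, because $1-\zeta_N^2\in\Cc$ equals $1$ at the origin. Letting $N\to\infty$, we get $\fp(\Psi,\Gamma\Psi)-\frac12a^2\ge c\,\mathcal D$.

Combining this with \eqref{logM}, \eqref{Q1} and \eqref{Q2}, we obtain, for real $|\lambda|\le\lambda_0/2$,
\[
\log M_J(\lambda)\ge-\lambda a+\lambda^2\big(c\,\mathcal D-C-C|a|\big)-C|\lambda|^3(1+\mathcal D).
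\]
Fix a small $\lambda_1>0$, independent of $x$, $s$ and $J$, such that both $P+\lambda_1V$ and $P-\lambda_1V$ satisfy (G). Choose $\lambda=\pm\lambda_1$ so that $-\lambda a=\lambda_1|a|$. If $\lambda_1$ is small enough, the right-hand side is at least
\[
\tfrac12\lambda_1|a|+\tfrac12c\lambda_1^2\mathcal D-C .
\]
The left-hand side is bounded above by Proposition \ref{prop-nec}(i). This proves \eqref{goal}.
\end{proof}

\subsection{Measures and Lorentz spaces}

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) Let $\mu:=|V|$ and $K_0:=\sup I_{2m}\mu$. The function $\psi:=\Gamma*V$ is bounded, so it lies in $\BLO$, and $|\nabla^m\psi|\ls I_m\mu$. By Theorem \ref{thm1}, it suffices to show that $I_{2m}[(I_m\mu)^2]$ is bounded.

Fix $x$ and $r$, and let $\mu'$ be the restriction of $\mu$ to $B(x,2r)$. Then
\[
\|I_m\mu'\|_2^2=c\int I_{2m}\mu'\,d\mu'\ls K_0\,\mu(B(x,2r)).
\]
On $B(x,r)$ we have $I_m(\mu-\mu')\ls T(r)$, where
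\[
T(r):=\int_{|y-x|\ge2r}|x-y|^{m-n}\,d\mu(y)\le K_0r^{-m}.
\]
Hence
\[
r^{2m-n}\int_{B(x,r)}(I_m\mu)^2\,dy\ls K_0\big[r^{2m-n}\mu(B(x,2r))+r^mT(r)\big].
\]
Integration with respect to $dr/r$ gives $I_{2m}[(I_m\mu)^2](x)\ls K_0I_{2m}\mu(x)\le K_0^2$.

(ii) Sufficiency is contained in (i). Assume (G), and let $\mu:=-V$. By Proposition \ref{prop-nec}(ii), $\mu$ is a trace measure and $\cl$ is subcritical. Thus the operator $\mathcal Tu:=\Gamma*(u\mu)$ has norm less than $1$ on $\dot W^{m,2}$, equipped with the inner product $\fp$. It preserves nonnegativity, because $\Gamma>0$.

For $0\le f\in\Cc$, the solution of $Pu+Vu=f$ is therefore
\[
u=\sum_{j\ge0}\mathcal T^j(\Gamma*f)\ge\mathcal T(\Gamma*f).
\]
Since $\Gamma(y)$ is comparable with $|y|^{2m-n}$, Proposition \ref{prop-nec}(iii) gives
\[
I_{2m}\big((I_{2m}f)\mu\big)\ls I_{2m}f .
\]
This holds everywhere, by lower semicontinuity. Take $f:=|z|^{n-2m}f_0(\cdot-z)$ with $0\le f_0\in\Cc$ and $\int f_0=1$, and let $|z|\to\infty$. Then $I_{2m}f\to1$ pointwise, and Fatou's lemma shows that $I_{2m}\mu$ is bounded.
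\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By the Sobolev embedding $\dot W^{m,2}\subset L^{2n/(n-2m),2}$, the potential $V$ is form bounded, with $B$ controlled by its Lorentz norm. By Lemma \ref{lem-psi} and O'Neil's inequality, $\nabla^m\psi\in L^{n/m,2}$. So $|\nabla^m\psi|^2\in L^{n/(2m),1}$, and \eqref{K} follows from H\"older's inequality in Lorentz spaces. Thus Theorem \ref{thm1} applies.

Since $V$ is a limit of functions in $\Cc$, its form is compact on $\dot W^{m,2}$. Hence subcriticality is equivalent to (a) and (b) together.

By \eqref{kt}, with $r:=s^{1/(2m)}$,
\[
\left|\int_s^\infty k_\tau(y)\,d\tau-\Gamma(y)\mathbf 1_{\{|y|>r\}}\right|\ls r^{2m-n}e^{-|y|/r}.
\]
So, by \eqref{psiV}, $\psi_s(x)-\psi_t(x)$ differs from the integral in (c), with $R:=t^{1/(2m)}$, by at most $C\|V\|_{L^{n/(2m),\infty}}$. By Lemma \ref{lem-blo}, (c) is equivalent to $\psi\in\BLO$.

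If $V\ge0$, then (a) and (b) hold. If also $\Gamma\ge0$, then (c) holds. Suppose instead that $\Gamma$ takes negative values. Choose a nonzero smooth function $\Omega\ge0$ on the unit sphere, supported where $\Gamma<0$, and put
\[
V(y):=\frac{[1-\chi(y/2)]^2\,\Omega(-y/|y|)}{|y|^{2m}\log|y|}.
\]
This function is smooth, bounded and nonnegative. It belongs to $L^{n/(2m),2}$ because $\sum j^{-2}<\infty$. Condition (c) fails at $x=0$ because $\sum j^{-1}=\infty$.
\end{proof}

\begin{remark}\label{rem-sharp}
Let $P=(-\Delta)^m$ and $n>2m$. We construct a potential $V$ that lies in $L^{n/(2m),q}$ for every $q>2$, such that $\cl$ is subcritical and $\psi$ is bounded, but (G) fails. Thus \eqref{K} cannot be omitted from Theorem \ref{thm1}, and the exponent $2$ in Corollary \ref{cor2} cannot be increased.

On functions of $\tau:=\log(1/|y|)$, the operator $P$ acts as $|y|^{-2m}\ell(\partial_\tau)$, where
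\[
\ell(z):=\prod_{j=0}^{m-1}(z+2j)(n-2-2j-z).
\]
Here $\ell(0)=0$ and $\ell'(0)>0$. Choose $\xi>0$ so large that $\operatorname{Re}\ell(i\xi)>0$, and put
\[
b:=\frac{\operatorname{Re}\ell(i\xi)}{2\ell'(0)}>0,\qquad h:=\tau^b\big(1+\tau^{-1/2}\cos\xi\tau\big).
\]
With this choice of $b$, the nonoscillating terms of order $\tau^{-1}$ cancel in $\ell(\partial_\tau)h/h$, and
\[
U(\tau):=-\frac{\ell(\partial_\tau)h}h=-\tau^{-1/2}\operatorname{Re}\big[\ell(i\xi)e^{i\xi\tau}\big]+\tfrac12\tau^{-1}\operatorname{Re}\big[\ell(i\xi)e^{2i\xi\tau}\big]+O(\tau^{-3/2}).
\]
Let $V:=|y|^{-2m}U(\tau)\mathbf 1_{\{\tau>\tau_0\}}$. Since $U=O(\tau^{-1/2})$, we have $V\in L^{n/(2m),q}$ for every $q>2$. For large $\tau_0$, the Hardy--Rellich inequality shows that $\cl$ is subcritical. Moreover, $U$ has a bounded primitive, so
\[
\psi(x)=\Gamma*V(x)=\int_{|y|>2|x|}\Gamma(y)V(y)\,dy+O(1)
\]
is bounded. As in the proof of Corollary \ref{cor2}, conditions (a), (b) and (c) then hold.

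On the other hand, let $u:=\chi(y/\delta)h$ with $2\delta<e^{-\tau_0}$. Since $n>2m$, we have $u\in W^{m,2}$, and $\Cc(\rn\setminus\{0\})$ is dense in $W^{m,2}$. Hence $Pu+Vu=f$ on $\rn$ for some $f\in\Cc$. As $u$ is unbounded, Proposition \ref{prop-nec}(iii) shows that (G) fails.
\end{remark}

\end{document}
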